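\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\spn}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Learning non-degenerate sums of powers of low-degree polynomials:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
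\maketitle

\begin{abstract}
Let $f=c_1Q_1^m+\ldots+c_sQ_s^m$, where the $Q_i$ are $n$-variate forms of degree $t$ with $\sigma$ monomials in total. Garg, Kayal and Saha showed that the $Q_i$ can be recovered from a black box for $f$ in time $\poly(n,\sigma,s^t)$ if the expression is non-degenerate. We give a simpler, self-contained proof of their theorem, with the same hypotheses and the same running time.

Our algorithm restricts $f$ to a single subspace and separates the summands there by one eigenvalue computation. It then lifts them to the whole space by solving linear systems. This removes the adjoint algebra, black-box factorization, and the repeated runs and matching of outputs in the original proof. We also reprove that random inputs are non-degenerate, with a dimension count in place of combinatorial designs.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

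An arithmetic circuit builds a polynomial out of variables and constants by additions and multiplications. Reconstruction, or learning, is the reverse task: we may evaluate the polynomial at points of our choice, and we must find a small circuit for it. Finding a smallest circuit is NP-hard already for sums of cubes of linear forms \cite{Has90,Shi16}. Yet if the linear forms are linearly independent, Jennrich's algorithm \cite{Har70,LRA93} finds them from the eigenvectors of one matrix. So a hard problem can become easy once an algebraic set of \emph{degenerate} inputs is excluded.

Garg, Kayal and Saha \cite{GKS20} proved a result of this kind for sums of powers of forms of higher degree, using a general framework that turns lower bound proofs into learning algorithms. We show that their theorem needs little more than Jennrich's idea and a Hensel-type lifting step. Section \ref{sec:results} states the theorem, Section \ref{sec:techniques} compares the two proofs, and Section \ref{sec:related} discusses other work.

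\subsection{The model and our results}\label{sec:results}

A \emph{form} is a homogeneous polynomial. A homogeneous $\Sigma\wedge\Sigma\Pi^{[t]}(s)$ circuit over a field $\F$ is an expression
\begin{equation}\label{eq:model}
f=c_1Q_1^m+\ldots+c_sQ_s^m,
\end{equation}
where the $c_i$ are non-zero constants and the $Q_i$ are forms of degree $t$ in $\vx=(x_1,\ldots,x_n)$. We write $d=tm$. As in \cite{GKS20}, the algorithm knows $n,d,s,t$, and univariate polynomials over $\F$ are assumed to be factorable in randomized polynomial time. We count field operations and queries, and logarithms are to base $2$.

\begin{theorem}[{Learning non-degenerate sums of powers; \cite[Theorem 1]{GKS20}}]\label{thm:main}
Suppose that
\[
n\ge d^2,\qquad 2\le t\le\sqrt{\frac{\log d}{10\log\log d}},\qquad
s\le\min\Big(n^{d/(1100t^2)},\ 2^{n^{1/(30t^2)}}\Big),
\]
and that $\F$ has at least $(ns)^{150t}$ elements and characteristic $0$ or greater than $2d$. Let \eqref{eq:model} be non-degenerate, and let the $Q_i$ have $\sigma$ monomials in total. From black-box access to $f$, a randomized algorithm finds non-zero scalar multiples of $Q_1,\ldots,Q_s$, in some order, in time $\poly(n,\sigma,s^t)$ and with probability $1-o(1)$.
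\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item \textit{Non-degeneracy.} We keep the definition of \cite{GKS20}, recalled in Section \ref{sec:nondeg}. Our algorithm uses only the first three of its four conditions.
\item \textit{What is assumed.} Besides univariate factoring, we rely only on linear algebra and the Schwartz--Zippel lemma \cite{Sch80,Zip79}: a non-zero polynomial of degree $\delta$ vanishes at a uniform point of $S^N$ with probability at most $\delta/|S|$.
\end{enumerate}

Together with Lemma \ref{lem:random} below and the bound $\sigma\le sn^t$, the theorem gives the average-case result of \cite{GKS20}.

\begin{corollary}[Learning random sums of powers]
With parameters as in Theorem \ref{thm:main}, draw the coefficients of the $Q_i$ independently and uniformly from a subset of $\F$ of size at least $(ns)^{150t}$. Then, with probability $1-o(1)$, the $Q_i$ are recovered up to order and scaling in time $\poly((ns)^t)$.
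\end{corollary}

\subsection{Techniques: intersect, diagonalize, lift}\label{sec:techniques}

\subsubsection{The two proofs}

Let $G_i$ be the restriction of $Q_i$ to a random subspace of small dimension. Both proofs start by computing $V=\spn{G_1^e,\ldots,G_s^e}$, for a suitable exponent $e$, from the restricted derivatives of $f$. This is the \emph{multi-gcd} step of \cite{GKS20}, and we keep it. The proofs differ in everything that follows.

\medskip\noindent\textbf{Separating the summands.} In \cite{GKS20}, one sets up the adjoint algebra of a family of maps on $V$, proves that it is diagonalizable, computes it, and diagonalizes a random element. We take two random elements $g,g'\in V$ and write down the linear map that sends each restricted derivative of $g$ to the same derivative of $g'$. Its eigenspaces single out the $G_i^e$.

\medskip\noindent\textbf{Returning to $n$ variables.} To evaluate the $Q_i^e$ at one point, \cite{GKS20} reruns the whole decomposition on $d$ new subspaces, matches the order and scaling of the outputs, and interpolates. These values are fed to the black-box factoring algorithm of \cite{KT90}, whose output is fed to the interpolation algorithm of \cite{KS01}.

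Our main observation is that one subspace is enough. Expand $f$ in a direction leaving the subspace. At each order, the new Taylor coefficients of the $Q_i$ appear \emph{linearly}. The independence condition that was already needed to compute $V$ makes this linear system uniquely solvable. After $t$ orders we have the values of the $Q_i$, with no order or scaling to repair. The case $s=1$ of the same lemma extracts $e$-th roots, so no multivariate factoring is needed.

\medskip\noindent\textbf{Random circuits.} The non-degenerate example of \cite{GKS20} is built from two Nisan--Wigderson designs and checked by a case analysis on monomials. We choose linear forms greedily by counting dimensions, and we label the summands by distinct words.

\subsubsection{Non-degeneracy conditions}\label{sec:nondeg}

\textbf{Notations.} We write $\spn{\cdot}$ for linear span, $\F[\vz]_a$ for the forms of degree $a$ in $\vz$, and $\partial^k h$ for the set of partial derivatives $\partial^\alpha h$ of order $|\alpha|=k$. Put
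\[
n_0=\lfloor n^{1/(3t)}\rfloor,\quad m_0=\lfloor n^{1/(15t^2)}\rfloor,\quad
k=\left\lceil\frac{130\,t\log s}{\log n}\right\rceil,\quad e=m-k,\quad r=k(t-1).
\]
Let $L$ be a tuple of $n$ linear forms in $\vz=(z_1,\ldots,z_{n_0})$, and let $P$ be a tuple of $n_0$ linear forms in $\vw=(w_1,\ldots,w_{m_0})$. The substitutions $\vx=L(\vz)$ and $\vz=P(\vw)$ are denoted by $\pi_L$ and $\pi_P$. Define $G_i=\pi_L(Q_i)$, $H_i=\pi_P(G_i)$, $g_0=G_1^e+\ldots+G_s^e$, and
\[
U=\spn{\pi_L(\partial^kf)},\quad U_i=\spn{\pi_L(\partial^kQ_i^m)},\quad
W=\spn{\pi_P(\partial^kg_0)},\quad W_i=\spn{\pi_P(\partial^kG_i^e)}.
\]
The product rule gives
\begin{equation}\label{eq:product}
U_i\subseteq\F[\vz]_r\cdot G_i^e\qquad\text{and}\qquad W_i\subseteq\F[\vw]_r\cdot H_i^{e-k}.
\end{equation}

\begin{definition}[Non-degeneracy \cite{GKS20}]
The circuit \eqref{eq:model} is \emph{non-degenerate} if, for some $L$ and $P$:
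\begin{enumerate}
\item\label{c1} $U=U_1\oplus\ldots\oplus U_s$, and every $U_i$ has dimension $\dim\F[\vz]_r$;
\item\label{c2} $W=W_1\oplus\ldots\oplus W_s$, and every $W_i$ has dimension $\dim\F[\vw]_r$;
\item\label{c3} the sum of the spaces $\F[\vz]_{2r}\cdot G_i^e$ is direct;
\item\label{c4} the $G_i^e$ are linearly independent after setting $z_1=0$.
\end{enumerate}
\end{definition}

Call forms $h_1,\ldots,h_s$ of equal degree \emph{$a$-independent} if $\sum_iA_ih_i=0$ with all $\deg A_i\le a$ forces all $A_i=0$. It suffices to test forms $A_i$ of degree exactly $a$, since we can take a homogeneous component of a relation and multiply it by a power of a variable. Thus, for non-zero $G_i$, Condition \ref{c3} says that the $G_i^e$ are $2r$-independent.

\begin{lemma}[{Random circuits are non-degenerate; \cite{GKS20}}]\label{lem:random}
Take parameters as in Theorem \ref{thm:main} and fix non-zero $c_i$. If the coefficients of the $Q_i$ are independent and uniform in a set $S\subseteq\F$ with $|S|\ge(ns)^{150t}$, then \eqref{eq:model} is non-degenerate with probability $1-o(1)$.
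\end{lemma}

\subsection{Related work}\label{sec:related}

\textbf{Reconstruction under non-degeneracy conditions.} The framework of \cite{GKS20} grew out of \cite{KS19}. It was applied to generalized depth three circuits in \cite{BGKS22} and extended to noisy inputs in \cite{CGKMS24}. Bafna, Hsieh, Kothari and Xu \cite{BHKX22}, building on \cite{GHK15}, decompose power sums by desymmetrizing the coefficient tensor. They handle much smaller exponents than Theorem \ref{thm:main}, and for random inputs they tolerate noise. Their theorems concern explicitly given real polynomials with random or smoothed summands and exponent divisible by $3$, so they do not contain Theorem \ref{thm:main}. Taveira Blomenhofer \cite{TB23} recovers the summands from the second and third power sums together.

\medskip\noindent\textbf{Worst-case reconstruction.} Shpilka and Tal \cite{ST26}, and Kaplan, Shpilka and Tal \cite{KST26}, recover the summands deterministically and with no non-degeneracy assumption when $m>(s+1)^4t$. Theorem \ref{thm:main} allows $s$ to be far larger than $m$. Like \cite{GKS20}, these works solve many restricted instances and then align the answers. We know of no earlier proof of Theorem \ref{thm:main} other than the original one.

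\medskip\noindent\textbf{Sources of the ideas.} The spaces $U,V,W$ and Proposition \ref{prop:intersect} are from \cite{GKS20}. So is the plan of building an example from powers of linear forms padded with new variables. Proposition \ref{prop:eigen} is Jennrich's argument with repeated eigenvalues; see Koiran and Oliveira \cite{KO25} for a general treatment. Lemma \ref{lem:lift} adapts Hensel lifting, familiar from factorization \cite{Zas69,KT90}, to sums of powers. Proposition \ref{prop:greedy} is the usual parameter count for fat points, read through apolarity \cite{EI95}. Nenashev \cite{Nen17} proves a bound of the same type in characteristic zero.

\subsection{Roadmap of the paper}

Sections \ref{sec:alg} and \ref{sec:analysis} prove Theorem \ref{thm:main}. Section \ref{sec:random} proves Lemma \ref{lem:random}, which the theorem does not depend on. Section \ref{sec:param} lists the numerical inequalities we use, and Section \ref{sec:open} poses two questions. The appendix checks those inequalities and proves two standard facts about black boxes.

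\section{Learning sums of powers of low degree polynomials}\label{sec:learning}

The parameters are those of Theorem \ref{thm:main}. Fix $S\subseteq\F$ of size $(ns)^{150t}$. A \emph{random} point, linear form or linear combination has independent uniform coefficients from $S$. Put $M=sn^k$. By Proposition \ref{prop:param}, $M\le ns^{131t}$ and $6k\le m$.

\subsection{The algorithm}\label{sec:alg}

Algorithm \ref{alg:main} handles all polynomials as black boxes until its last step.

\begin{algorithm}[H]
\caption{Learning sums of powers of degree-$t$ forms}\label{alg:main}
\textbf{Input:} A black box for a non-degenerate $f=c_1Q_1^m+\ldots+c_sQ_s^m$.\\
\textbf{Output:} The $Q_i$, up to order and scaling.
\begin{algorithmic}[1]
\Statex \textit{/* Intersect */}
\State\label{s1} Pick random $L$ and $P$. Compute a basis of $U=\spn{\pi_L(\partial^kf)}$.
\State\label{s2} Divide $z_1^rU\cap z_2^rU$ by $z_1^rz_2^r$ to get a space $V$.
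\Statex \textit{/* Diagonalize */}
\State\label{s3} Pick random $g,g'\in V$. Find the eigenspaces of the map $\pi_P(\partial^\alpha g)\mapsto\pi_P(\partial^\alpha g')$, $|\alpha|=k$.
\State\label{s4} For the $i$-th eigenspace, find a non-zero $h_i\in V$ such that $\pi_P(\partial^kh_i)$ lies in it.
\Statex \textit{/* Lift */}
\State\label{s5} Apply Lemma \ref{lem:lift} to each $h_i$ to get its $e$-th root, up to scaling.
\State\label{s6} Apply Lemma \ref{lem:lift} to $f$ and these roots to get black boxes for multiples of the $Q_i$.
\State\label{s7} Interpolate these black boxes.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the algorithm}\label{sec:analysis}

A black box for $h$ of degree at most $d$ gives the polynomial $h(\vp+y\va)\in\F[y]$ after $d+1$ queries. Iterating this, we evaluate any derivative of order $k$ with $(d+1)^k\le n^k$ queries. We also use two standard facts, proved in the appendix.

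\begin{fact}[Linear algebra with black boxes]\label{fact:linear}
Consider the span of $N$ polynomials of degree at most $\delta$. Except with probability $N\delta/|S|$, evaluation at $N$ random points is injective on this span. Linear problems in the span can then be solved on vectors of values.
\end{fact}

\begin{fact}[Sparse interpolation \cite{Zip79}]\label{fact:sparse}
An $n$-variate polynomial of degree at most $t$ with $\tau$ monomials can be written down from a black box in time $\poly(n,t,\tau)$, except with probability $O(n\tau t^2/|S|)$.
\end{fact}

\subsubsection*{Steps \ref{s1}--\ref{s2}: Computing the span of the powers}

\begin{observation}\label{obs:rank}
Condition \ref{c1} holds if and only if $\dim U=s\cdot\dim\F[\vz]_r$. In that case all $G_i\ne0$ and $U=\bigoplus_i\F[\vz]_r\cdot G_i^e$. Condition \ref{c2} holds if and only if $\dim W=s\cdot\dim\F[\vw]_r$. For a non-degenerate circuit, random $L$ and $P$ satisfy Conditions \ref{c1}--\ref{c3} except with probability $O(dM/|S|)$.
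\end{observation}

\begin{proof}
By \eqref{eq:product}, $U\subseteq\sum_iU_i\subseteq\sum_i\F[\vz]_r\cdot G_i^e$. So $\dim U\le s\cdot\dim\F[\vz]_r$, with equality exactly when both inclusions are equalities and the sums are direct with summands of full dimension. The same holds for $W$.

Hence Condition \ref{c1}, Condition \ref{c2} and the $2r$-independence of the $G_i^e$ each say that a matrix of coefficients has a non-zero minor of a prescribed order, which is at most $M$. The entries are polynomials of degree at most $3d$ in the coefficients of the $Q_i$, $L$ and $P$. For a non-degenerate circuit, each of the three matrices has such a minor that is a non-zero polynomial in $L$ and $P$. Apply the Schwartz--Zippel lemma.
\end{proof}

From now on $L$ and $P$ satisfy Conditions \ref{c1}--\ref{c3}. In particular, $G_1^e,\ldots,G_s^e$ are linearly independent. Let $V$ be their span.

\begin{proposition}\label{prop:intersect}
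$z_1^rU\cap z_2^rU=z_1^rz_2^rV$.
\end{proposition}

\begin{proof}
An element of the intersection can be written as $\sum_iz_1^rA_iG_i^e=\sum_iz_2^rB_iG_i^e$ with $A_i,B_i\in\F[\vz]_r$. Condition \ref{c3} gives $z_1^rA_i=z_2^rB_i$, so each $A_i$ is a scalar multiple of $z_2^r$. Conversely, $U$ contains $z_1^rV$ and $z_2^rV$.
\end{proof}

The space $U$ is spanned by at most $n^k$ black boxes, so Fact \ref{fact:linear} gives a basis of the intersection. To divide by $z_1^rz_2^r$ at a point where $z_1z_2=0$, interpolate along the line through that point in direction $(1,\ldots,1)$.

\subsubsection*{Steps \ref{s3}--\ref{s4}: Separating the powers}

Write $g=\sum_ib_iG_i^e$ and $g'=\sum_ib_i'G_i^e$. The vectors $(b_i)$ and $(b_i')$ are the images of two independent random vectors under a fixed invertible matrix. Apply Schwartz--Zippel to $\prod_ib_i\prod_{i<j}(b_ib_j'-b_jb_i')$. Except with probability $s^2/|S|$, all $b_i$ are non-zero and the ratios $b_i'/b_i$ are distinct. Assume that this is the case.

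\begin{proposition}\label{prop:eigen}
The set $\pi_P(\partial^kg)$ spans $W$. The rule $\pi_P(\partial^\alpha g)\mapsto\pi_P(\partial^\alpha g')$, $|\alpha|=k$, defines a linear map $T:W\to W$ whose eigenspaces are $W_1,\ldots,W_s$. An element $h\in V$ satisfies $\pi_P(\partial^kh)\subseteq W_i$ if and only if it is a scalar multiple of $G_i^e$.
\end{proposition}

\begin{proof}
For $h=\sum_j\eta_jG_j^e$, let $\Lambda_h$ be the map on $W=\bigoplus_jW_j$ that multiplies $W_j$ by $\eta_j$. Then
\[
\pi_P(\partial^\alpha h)=\sum_j\eta_j\,\pi_P(\partial^\alpha G_j^e)=\Lambda_h\big(\pi_P(\partial^\alpha g_0)\big).
\]
So $\pi_P(\partial^kh)$ spans the image of $\Lambda_h$, which is the sum of the $W_j$ with $\eta_j\ne0$. As no $W_j$ is zero, the first and last claims follow. The same identity shows that $T=\Lambda_{g'}\Lambda_g^{-1}$, which multiplies $W_j$ by $b_j'/b_j$.
\end{proof}

Fact \ref{fact:linear} gives a matrix for $T$, and factoring its characteristic polynomial gives the eigenvalues. Step \ref{s4} is then a linear system for each $i$. After renumbering, $h_i$ is a non-zero multiple of $G_i^e$.

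\subsubsection*{Steps \ref{s5}--\ref{s7}: Recovering the terms of the circuit}

We use the next lemma twice, so its $s$, $c_i$, $Q_i$, $L$ and $G_i$ need not be those of the input.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\phi=c_1Q_1^\mu+\ldots+c_sQ_s^\mu$, where $1\le\mu\le m$, the $c_i$ are non-zero, and the $Q_i$ are forms of degree $t$ in at most $n$ variables. Let $L$ be a tuple of linear forms in at most $n_0$ variables $\vz$. Suppose that the $G_i=\pi_L(Q_i)$ are non-zero and that $G_1^{\mu-1},\ldots,G_s^{\mu-1}$ are $t$-independent.

Given $L$ and black boxes for $\phi$ and for non-zero multiples $\gamma_iG_i$, we can build black boxes for the $\gamma_iQ_i$, except with probability $snd/|S|$. Building them, and each evaluation, takes $\poly(n,s)$ operations and queries.
\end{lemma}

\begin{proof}
Rescaling $Q_i$ and $c_i$, we may assume $\gamma_i=1$. The polynomials $\vz^\beta G_i^{\mu-1}$ with $|\beta|\le t$ are linearly independent, and there are at most $s(n_0+1)^t\le sn$ of them. Apply Fact \ref{fact:linear} to them once. We can then recover $A_1,\ldots,A_s$ of degree at most $t$ from a black box for $\sum_iA_iG_i^{\mu-1}$, with no further randomness. In particular, $\pi_L(\phi)=\sum_i(c_iG_i)G_i^{\mu-1}$ gives us the $c_i$.

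Let $\va$ be a query point, and expand in a new variable $y$:
\[
Q_i(L(\vz)+y\va)=G_i+G_{i,1}\,y+\ldots+G_{i,t}\,y^t .
\]
Here $G_{i,j}\in\F[\vz]_{t-j}$, and $G_{i,t}=Q_i(\va)$ is the value we want. For $j=1,\ldots,t$ in turn, suppose that we know $B_i=G_i+G_{i,1}y+\ldots+G_{i,j-1}y^{j-1}$ for all $i$. The binomial theorem gives
\[
\phi(L(\vz)+y\va)-\sum_ic_iB_i^\mu\ \equiv\ y^j\sum_i(\mu c_iG_{i,j})\,G_i^{\mu-1}\pmod{y^{j+1}}.
\]
We have a black box for the left side, and hence for its coefficient of $y^j$. From it we recover every $\mu c_iG_{i,j}$. Since $\mu c_i\ne0$ in $\F$, this gives the $G_{i,j}$.
\end{proof}

\noindent\underline{\emph{Taking roots}}. Apply the lemma with one summand, $\phi=h_i$ and $\mu=e$. Restrict to the line spanned by a random point $\vp$. Except with probability $t/|S|$ we have $G_i(\vp)\ne0$. The restriction of $G_i$ is then a non-zero multiple of the $t$-th power of the coordinate on the line, so we know it up to scaling. A single non-zero form is always $t$-independent. We obtain a black box for $G_i/G_i(\vp)$.

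\medskip\noindent\underline{\emph{Leaving the subspace}}. Now apply the lemma with $\phi=f$, $\mu=m$ and the $L$ of Step \ref{s1}. We must check that the $G_i^{m-1}$ are $t$-independent. This is clear if $s=1$. Otherwise $k\ge1$, and a relation with $\deg A_i\le t$ can be rewritten as
\[
0=\sum_iA_iG_i^{m-1}=\sum_i(A_iG_i^{k-1})\,G_i^e .
\]
The new multipliers have degree at most $kt$, and $kt\le2r$ because $t\ge2$. By Condition \ref{c3}, all $A_i=0$. We obtain black boxes for non-zero multiples of the $Q_i$, and Fact \ref{fact:sparse} writes them down.

\medskip\noindent\underline{\emph{Time and error}}. Black boxes are nested to constant depth, and each level costs $\poly(n,M,\sigma)$. The total time is therefore $\poly(n,\sigma,s^t)$.\footnote{The algorithm need not know $\sigma$. If it does, it can also halt within this time in the runs where a random choice is bad.} The failure probabilities add up to $O(dM+s^2+snd+n\sigma t^2)/|S|$. This is $o(1)$, since $M\le ns^{131t}$ and $\sigma\le sn^t$. Theorem \ref{thm:main} is proved.\qed

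\subsection{A random circuit is non-degenerate (proof of Lemma \ref{lem:random})}\label{sec:random}

Condition \ref{c4}, like the three conditions in the proof of Observation \ref{obs:rank}, asks for a non-zero minor. Suppose that each of these four rank conditions \emph{separately} holds for some choice of the $Q_i$, $L$ and $P$. By Schwartz--Zippel, random $Q_i$, $L$ and $P$ then satisfy all four, except with probability $O(dM/|S|)=o(1)$, and the lemma follows. So we only need examples.

If $s=1$ then $k=0$, and each condition just says that some restriction of $Q_1$ is non-zero. Assume therefore that $s\ge2$, so that $k\ge1$. Put $q=\lceil s^{1/k}\rceil$.

\begin{proposition}[Independent powers]\label{prop:greedy}
Let $R$ be a polynomial ring over $\F$, and let $1\le a\le N$ with $N+a\le2d$. If $s\cdot\dim R_a\le\dim R_N$, then there are linear forms $\ell_1,\ldots,\ell_s\in R$ whose $N$-th powers are $a$-independent.
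\end{proposition}

\begin{proof}
The $N$-th powers of linear forms span $R_N$, as the characteristic is $0$ or exceeds $N$. The space $Y_i=\sum_{j<i}R_a\cdot\ell_j^{N-a}$ has dimension less than $\dim R_N$. So we can choose $\ell_1,\ldots,\ell_s$ in turn with $\ell_i^N\notin Y_i$.

A non-trivial relation would give $A_i\ell_i^N=\sum_{j<i}A_j\ell_j^N$ for some $i$, with all $A_j\in R_a$ and $A_i\ne0$. Every derivative of order $a$ of the right side lies in $Y_i$. Change coordinates so that $\ell_i=z_1$. Among the monomials of $A_i$, pick one of least degree in $z_1$, say $z_1^b\vz^\beta$ with $\vz^\beta$ free of $z_1$. The operator $\partial^\beta$ kills the contributions of all other monomials of $A_i$. So $\partial_{z_1}^b\partial^\beta$, which has order $a$, maps $A_iz_1^N$ to a non-zero multiple of $z_1^N$. This contradicts $\ell_i^N\notin Y_i$.
\end{proof}

\begin{proposition}[Padding]\label{prop:pad}
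Let $G_1,\ldots,G_s$ be forms of degree $t$ in $\nu$ variables $\vz$, and let $k\le\mu\le m$. Let $\vy$ consist of at least $kq\nu^{t-1}$ further variables, and let $\pi$ set them to zero. There are forms $Q_i\in\F[\vy,\vz]_t$ with $\pi(Q_i)=G_i$ such that, for all non-zero $c_1,\ldots,c_s$, the span of $\pi\big(\partial^k\sum_ic_iQ_i^\mu\big)$ contains every $\F[\vz]_r\cdot G_i^{\mu-k}$.
\end{proposition}

\begin{proof}
Label the indices $i\in[s]$ by distinct words $(i_1,\ldots,i_k)\in[q]^k$. Take a variable $y_{j,b,\omega}$ for each $j\in[k]$, each $b\in[q]$ and each $\vz$-monomial $\omega$ of degree $t-1$. Put
\[
Q_i=G_i+\sum_{j,\omega}\omega\cdot y_{j,i_j,\omega}.
\]
Write a given monomial of degree $r$ as $\omega_1\cdots\omega_k$ with each $\omega_j$ of degree $t-1$. Differentiate with respect to the $k$ variables $y_{j,i_j,\omega_j}$, $j\in[k]$. This kills $Q_{i'}^\mu$ for $i'\ne i$, because $Q_{i'}$ lacks one of these variables. It maps $Q_i^\mu$ to $\frac{\mu!}{(\mu-k)!}\,\omega_1\cdots\omega_k\,Q_i^{\mu-k}$. Now apply $\pi$.
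\end{proof}

We regard $\vw$ as a subset of $\vz$ and $\vz$ as a subset of $\vx$, and we let $L$ and $P$ set the other variables to zero. Any forms $G_i\in\F[\vz]_t$ then arise by taking $Q_i=G_i$. Proposition \ref{prop:param} supplies the numerical hypotheses in the following applications.

\medskip\noindent\underline{\emph{Conditions \ref{c3} and \ref{c4}}}. Apply Proposition \ref{prop:greedy} to $\F[z_2,\ldots,z_{n_0}]$ with $a=2r$ and $N=te$, and put $G_i=\ell_i^t$. The $G_i^e$ do not involve $z_1$, so Condition \ref{c4} holds. Comparing coefficients of powers of $z_1$ shows that they remain $2r$-independent over $\F[\vz]$.

\medskip\noindent\underline{\emph{Condition \ref{c1}}}. Pad these $G_i$ with $\mu=m$. Then $\dim U\ge s\cdot\dim\F[\vz]_r$, and Observation \ref{obs:rank} applies.

\medskip\noindent\underline{\emph{Condition \ref{c2}}}. Apply Proposition \ref{prop:greedy} to $\F[\vw]$ with $a=r$ and $N=t(e-k)$, and put $H_i=\ell_i^t$. Pad the $H_i$ with $\mu=e$ to get forms $G_i\in\F[\vz]_t$. Then $\dim W\ge s\cdot\dim\F[\vw]_r$, and Observation \ref{obs:rank} applies again.\qed

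\subsection{Setting of parameters}\label{sec:param}

\begin{proposition}\label{prop:param}
The hypotheses of Theorem \ref{thm:main} imply the following.
\begin{enumerate}
\item\label{p1} $n^k\le ns^{130t}$, \ $\dim\F[\vz]_{2r}\le n^k$, \ $(n_0+1)^t\le n$, \ $6k\le m$, \ and \ $2\le m_0<n_0$.
\item\label{p2} If $s\ge2$ and $R$ has at least $m_0$ variables, then $s\cdot\dim R_a\le\dim R_N$ whenever $a\le2kt$ and $N\ge4kt$.
\item\label{p3} If $s\ge2$, then $kq\,m_0^{t-1}\le n_0-m_0$ and $kq\,n_0^{t-1}\le n-n_0$.
\end{enumerate}
\end{proposition}

Theorem \ref{thm:main} uses only item \ref{p1}. Item \ref{p2} covers both uses of Proposition \ref{prop:greedy}, since $2r\le2kt$ and $4kt\le t(e-k)\le te\le d$. Item \ref{p3} covers both uses of Proposition \ref{prop:pad}.

\section{Conclusion and open problems}\label{sec:open}

By Lemma \ref{lem:lift}, it is enough to decompose a sum of powers on one subspace, provided the restricted powers $G_i^{m-1}$ are $t$-independent. For non-degenerate circuits, that one decomposition costs an intersection of two spaces and an eigenvalue computation. Two questions remain.

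\begin{itemize}
\item \textbf{One projection.} Condition \ref{c2} is used only in Proposition \ref{prop:eigen}. Do Conditions \ref{c1} and \ref{c3} alone allow efficient learning?
\item \textbf{Noise.} Our analysis is exact. How well conditioned are the lifting systems for smoothed real inputs, such as the moments of Gaussian mixtures?
\end{itemize}

\appendix
\section{Proofs from Section \ref{sec:learning}}

\subsection*{Proof of Fact \ref{fact:linear}}

Let $h_1,\ldots,h_{N'}$ be a basis of the span, and let $\vp_1,\ldots,\vp_{N'}$ be disjoint tuples of variables. Expanding along a column and using induction shows that $\det(h_i(\vp_j))$ is a non-zero polynomial. Its degree is at most $N\delta$, so Schwartz--Zippel applies.\qed

\subsection*{Proof of Fact \ref{fact:sparse}}

Call the polynomial $Q$. Pick a random point $\va$, and compute $Q^{(j)}=Q(x_1,\ldots,x_j,a_{j+1},\ldots,a_n)$ for $j=0,\ldots,n$ in turn. As a polynomial in $x_1,\ldots,x_{j-1}$, the polynomial $Q^{(j)}$ has at most $\tau$ non-zero coefficients in $\F[x_j]$. Except with probability $\tau t/|S|$, none of them vanishes at $a_j$. Every monomial of $Q^{(j)}$ is then a monomial of $Q^{(j-1)}$ times one of $1,x_j,\ldots,x_j^t$. This leaves at most $\tau(t+1)$ candidates, each of degree at most $2t$, and Fact \ref{fact:linear} finds their coefficients.\qed

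\subsection*{Proof of Proposition \ref{prop:param}}

Since $t\ge2$, we have $\log d\ge40\log\log d$, which forces $\log d\ge256$. Put $\rho=n^{1/(30t^2)}$, so that $m_0=\lfloor\rho^2\rfloor$, $n_0=\lfloor\rho^{10t}\rfloor$ and $\log s\le\rho$. From $n\ge d^2$ and the upper bound on $t$ we get $\rho\ge(\log d)^{2/3}\ge\max(32,t)$. The definition of $k$ now gives
\begin{equation}\label{eq:rho}
kt\le\frac{13\log s}{3\log\rho}+t\le2\rho\qquad\text{and}\qquad s\le n^{k/(130t)}\le\rho^{kt/4}.
\end{equation}

\noindent\emph{Item \ref{p1}.} The first bound follows from the definition of $k$. Next, $\dim\F[\vz]_{2r}\le n_0^{2kt}\le n^k$ and $(n_0+1)^t\le2^tn^{1/3}\le dn^{1/3}\le n$. The bound $s\le n^{d/(1100t^2)}$ gives $k\le\frac{13}{110}m+1$. This is at most $m/6$, because $m\ge d/\log d\ge21$. Finally, $2\le m_0<n_0$ because $\rho\ge32$.

\medskip\noindent\emph{Item \ref{p2}.} Let $R$ have $\nu\ge m_0>\rho^2-1$ variables. For $1\le j\le4kt\le8\rho$,
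\[
\frac{\dim R_j}{\dim R_{j-1}}=1+\frac{\nu-1}{j}\ge1+\frac{\rho^2-2}{8\rho}\ge\frac{\rho}{8}\ge\rho^{1/8}.
\]
Hence $\dim R_N/\dim R_a\ge\dim R_{4kt}/\dim R_{2kt}\ge\rho^{kt/4}\ge s$.

\medskip\noindent\emph{Item \ref{p3}.} By \eqref{eq:rho}, $k\le\rho$ and $q\le2\rho^{t/4}\le\rho^t$. So $kq\,m_0^{t-1}+m_0\le\rho^{3t-1}+\rho^2\le\rho^{3t}\le n_0$. In particular $kq\le n_0$, and therefore $kq\,n_0^{t-1}+n_0\le2n_0^t\le2n^{1/3}\le n$.\qed

\end{document}
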